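\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\mC{\mathcal C}\def\mL{\mathcal L}\def\bfD{\mathbf D}
\def\bR{\mathbb R}\def\bC{\mathbb C}\def\bZ{\mathbb Z}
\def\del{\partial}\def\eps{\varepsilon}

\begin{document}

\title[Non existence and finiteness of toric cscS metrics]{Non existence and finiteness of constant scalar curvature toric Sasaki metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every odd dimension at least $5$ there are simply connected compact toric contact manifolds of Reeb type with no compatible toric Sasaki metric of constant scalar curvature. In dimension $5$, such examples occur for every number of facets $d\geq7$ of the moment cone, whereas a metric always exists if $d\leq5$. We also prove that the Sasaki cone of a compact Sasaki $5$--manifold contains only finitely many rays of constant scalar curvature. For toric cones with $4$ facets we lower the known bound of $7$ rays to the optimal bound $3$.
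\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of Sasaki metrics of constant scalar curvature (cscS metrics) carried by a toric contact manifold. Let $(N^{2n+1},\bfD,T^{n+1})$, $n\geq2$, be a compact co-oriented toric contact manifold of Reeb type. It is determined by its moment cone $\mC$, a strictly convex good polyhedral cone \cite{Ler}, and we denote by $d$ the number of facets of $\mC$. A Sasaki metric is \emph{toric} if it is $T$--invariant and compatible with $\bfD$. Its Reeb vector then lies in the interior $\mC^*_+$ of the dual cone. Rescaling the Reeb vector preserves the cscS condition, so the objects to count are rays of $\mC^*_+$.

Legendre \cite{Leg} identified the Reeb vectors with vanishing transversal Futaki invariant as the critical points of a functional $F$, now called the Einstein--Hilbert functional, and proved that $F$ attains its minimum. The following problem goes back to her paper.

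\begin{problem}\label{pb}
Does $(N,\bfD,T)$ always admit a toric cscS metric? How many rays of such metrics can there be?
\end{problem}

When $c_1(\bfD)=0$ there is exactly one ray, by Martelli--Sparks--Yau \cite{MSY} and Futaki--Ono--Wang \cite{FOW}. When $n=2$ and $d=4$, Legendre \cite{Leg,TGQ} proved that there are between $1$ and $7$ rays, and that uniqueness fails. Existence also holds on circle bundles over admissible projective bundles with non-negatively curved base \cite{BHLT23}. Sasaki cones with no cscS ray are known \cite{GMSY,BHLT23,BT26}, but these examples are not toric. Our first result answers the existence question negatively.

\begin{theorem}\label{thA}
For every $n\geq2$ and every $d\geq n+5$, there are infinitely many inequivalent simply connected compact toric contact manifolds of Reeb type, of dimension $2n+1$ and with $d$ facets, which admit no toric cscS metric.
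\end{theorem}

Donaldson \cite{Don02} found unstable polygons with vanishing Futaki invariant by cutting corners, and our basic example, a heptagon, is of a similar kind. The new difficulty is that instability is needed at \emph{every} critical point of $F$. With fewer facets this cannot happen.

\begin{theorem}\label{thB}
If $n=2$ and $d\leq5$, every minimizer of $F$ is the Reeb vector of a toric cscS metric.
\end{theorem}

We turn to the second question. Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite[Problem 1]{BHLT19} asked whether cscS rays are always isolated in the Sasaki cone. This is known for Sasaki cones of dimension $2$ \cite{BHL}, for the toric cones with $4$ facets mentioned above, and under a spectral condition \cite{LLS}. For $S^3$--bundles over $S^2$, Boyer and T{\o}nnesen-Friedman \cite{BT20} obtained a bound of $3$ rays inside a $2$--dimensional subcone, for the toric structures with an extra $SU(2)$ symmetry.

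\begin{theorem}\label{thC}
If $n=2$, at most $9(d-2)^2$ rays of $\mC^*_+$ have vanishing transversal Futaki invariant. If moreover $d=4$, there are at most $3$ rays of toric cscS metrics, and this bound is attained.
\end{theorem}

\begin{corollary}\label{corD}
The Sasaki cone of a compact Sasaki $5$--manifold contains only finitely many cscS rays.
\end{corollary}

Two questions are not settled here. In dimension $5$, Theorems \ref{thA} and \ref{thB} leave open whether a metric always exists when $d=6$. We also do not prove finiteness in dimension $7$ or more.

Section \ref{s2} fixes notation and states the results we quote. Section \ref{s3} shows that non existence is stable under perturbation and passes to higher dimensions. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6} respectively.

\section{Labeled cones and stability: A quick review}\label{s2}

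A \emph{labeled cone} is a family $L=(L_1,\dots,L_d)$ of pairwise non-proportional linear forms on $\bR^{n+1}$, the \emph{labels}, such that $\mC=\{L_1\geq0,\dots,L_d\geq0\}$ has non-empty interior and contains no line. The face $\mC_i=\mC\cap\ker L_i$ carries the measure $d\sigma_i$ defined by $dx=dL_i\,d\sigma_i$. We allow $\mC_i$ not to be a facet, in which case its measure is zero. A toric contact manifold gives a labeled cone whose labels are the primitive inward normals. Such a cone is \emph{good}: the labels vanishing on any non-zero face extend to a basis of the lattice. Conversely, every good cone arises in this way \cite{Ler}.

For $b\in\mC^*_+$ put
\[
W(b)=\int_\mC e^{-b}dx,\qquad Z_i(b)=\int_{\mC_i}e^{-b}d\sigma_i,\qquad Z=\sum_iZ_i,\qquad F=\frac{Z^{n+1}}{W^n}.
\]
Let $p_i=Z_i/Z$, and let $E$ and $E_i$ be the means with respect to $e^{-b}dx$ and $e^{-b}d\sigma_i$ (with $E_i=0$ if $Z_i=0$). A \emph{test function} is a convex function $f$ on $\bR^{n+1}$ which is positively homogeneous of degree $1$. We set
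\[
\mL_b(f)=\frac1n\sum_ip_iE_if-\frac1{n+1}Ef .
\]
All these quantities are continuous in $(L,b)$. For $h$ linear, $d_b\log F(h)=-n(n+1)\mL_b(h)$. Hence $b$ is a critical point of $F$ if and only if $\mL_b$ vanishes on linear forms, which is the vanishing of the transversal Futaki invariant \cite{Leg}.

The characteristic polytope $\Delta_b=\mC\cap\{b=1\}$ inherits a boundary measure $\sigma$, uniform on each facet. Conversely, a polytope with a positive mass on each facet defines a labeled cone. By radial integration, $\mL_b(f)$ is the $\sigma$--mean of $f$ on $\del\Delta_b$ minus the mean of $f$ on $\Delta_b$. For the same reason, if $a$ is a positive affine function on $\Delta_b$, then, up to constant factors which we drop,
\begin{equation}\label{WZ}
W(a)=\int_{\Delta_b}a^{-n-1},\qquad Z(a)=\int_{\del\Delta_b}a^{-n}d\sigma .
\end{equation}

Toric cscS metrics with Reeb vector $b$ correspond to solutions of Abreu's equation with constant right hand side on $(\Delta_b,\sigma)$, and there is at most one up to equivariant contactomorphism \cite[\S2]{Leg}. Donaldson's results therefore read as follows.

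\begin{theorem}[\cite{Don02,Don09}]\label{don}
Let $L$ be a good cone and $b\in\mC^*_+$.
\begin{enumerate}
\item If $b$ is the Reeb vector of a toric cscS metric, then $\mL_b(f)\geq0$ for every test function $f$. In particular $b$ is critical.
\item If $n=2$, $b$ is critical, and $\mL_b(f)>0$ for every non-affine convex function $f$ on $\Delta_b$, then $b$ is the Reeb vector of a toric cscS metric.
\end{enumerate}
\end{theorem}

\begin{definition}
A labeled cone is \emph{obstructed} if for every critical point $b$ of $F$ there is a test function $f$ with $\mL_b(f)<0$.
\end{definition}

This property is unchanged when all labels are multiplied by the same positive number. An obstructed good cone carries no toric cscS metric.

\section{Deformations of labeled cones}\label{s3}

\subsection{Compactness of critical points}
We say that $L$ is \emph{tame at} $u\in\mC\setminus\{0\}$ if there is $w\in\bR^{n+1}$ with $L_i(w)=1$ for all $i$ such that $L_i(u)=0$. This holds if those $L_i$ are linearly independent. We say that $L$ is \emph{tame} if it is tame at every such $u$.

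\begin{lemma}\label{compact}
Let $L^k\to L$ be labeled cones. Let $b^k$ be a critical point for $L^k$, scaled so that $Z=W$, and suppose that $p_i^k\to p_i$ for all $i$. Then $b^k\to b=\sum p_iL_i$. If $L$ is tame at every $u\in\mC\setminus\{0\}$ with $b(u)=0$, then $b\in\mC^*_+$ and $b$ is critical for $L$.
\end{lemma}

\begin{proof}
Let $\bar x^k=Ex$ and $x_i^k=E_ix$ be the barycenters for $(L^k,b^k)$. Apply the divergence theorem to $\del_w(e^{-b^k})$ and $\del_w(xe^{-b^k})$, where $w$ is a constant vector. Since $Z=W$, we get $b^k=\sum p_i^kL_i^k$ and the first identity in
\begin{equation}\label{id}
\sum_iL_i^k(w)\,p_i^k(x_i^k-\bar x^k)=-w,\qquad \sum_ip_i^k(x_i^k-\bar x^k)=-\frac{\bar x^k}{n+1}.
\end{equation}
The second identity says that $b^k$ is critical.

Fix $h\in\mC^*_+$. For large $k$ it is uniformly comparable to $|x|$ on the cone of $L^k$. The mean of a non-negative affine function on an $n$--dimensional convex body is at least $1/(n+1)$ times its maximum. Therefore
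\[
h(x_i^k)\leq n\max_{\Delta_{b^k}}h\leq n\,h(\bar x^k).
\]
If $\bar x^k$ is bounded along a subsequence, so is $\Delta_{b^k}$. Then $b\in\mC^*_+$, and $b$ is critical by continuity.

Otherwise we may assume that $|\bar x^k|\to\infty$, that $\bar x^k/|\bar x^k|\to u\in\mC$, and that $p_i^k(x_i^k-\bar x^k)/|\bar x^k|\to e_i$, where $e_i=0$ if $p_i=0$. As $b^k(\bar x^k)=n+1$, we have $b(u)=0$. So $p_i=0$, and hence $e_i=0$, whenever $L_i(u)\neq0$. With $w$ given by tameness at $u$, \eqref{id} yields $0=\sum L_i(w)e_i=\sum e_i=-u/(n+1)$, a contradiction.
\end{proof}

\begin{corollary}\label{open}
If $L$ is tame and obstructed, every labeled cone close to $L$ is obstructed.
\end{corollary}

\begin{proof}
If not, there are $L^k\to L$ and critical points $b^k$ with $\mL_{b^k}\geq0$ on all test functions. By Lemma \ref{compact}, a subsequence of the rescaled $b^k$ converges to a critical point for $L$ with the same property.
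\end{proof}

\subsection{Approximation by good cones}
Put $\Pi=\{L_1\geq1,\dots,L_d\geq1\}$. An \emph{active set} of $\Pi$ is the set of labels equal to $1$ at some point of $\Pi$. An \emph{active set} of $\mC$ is the set of labels vanishing at some point of $\mC\setminus\{0\}$.

\begin{definition}
$L$ is \emph{colored} if every $\mC_i$ is a facet and the labels can be given $n+1$ colors so that, in each active set of $\Pi$ or of $\mC$, the labels are linearly independent and have different colors.
\end{definition}

A colored cone is tame.

\begin{rem}\label{col2}
Let $n=2$ and let every $\mC_i$ be a facet. Then any three labels are independent. For generic $L$, no four labels equal $1$ at the same point. The normal fan of $\Pi$ then triangulates, by diagonals, the $d$--gon whose vertices are the rays of the labels. Such a triangulation is $3$--colorable, so $L$ is colored.
\end{rem}

\begin{lemma}\label{good}
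Let $L$ be colored. In some neighborhood of $L$, the positive multiples of good cones with simply connected contact manifold are dense.
\end{lemma}

\begin{proof}
Labeled cones near $L$ have the same active sets as $\mC$, and the maximal ones have $n$ elements. Assign to the colors the vectors of the standard basis of $\bZ^{n+1}$, and let $w_i$ be the vector of the color of $L_i$.

For a maximal active set $I$, let $Y_I$ be the variety of $d$--tuples of vectors of $\bC^{n+1}$ whose members indexed by $I$ are dependent. It has codimension $2$ and does not contain $w=(w_i)$. So the tuples $v$ for which the line $w+\bC v$ meets some $Y_I$ lie in a proper algebraic cone. Near any given labeled cone, choose a rational tuple outside this algebraic cone, and let $v$ be an integral positive multiple of it.

The maximal minors of $(w_i+tv_i)_{i\in I}$ are elements of $\bZ[t]$ without common complex root. Thus the ideal they generate contains an integer $D_I>0$. Let $t$ be a multiple of $\prod_I D_I$. A prime dividing all these minors divides $D_I$, hence $t$, hence all maximal minors of $(w_i)_{i\in I}$. This is impossible, because one of the latter is $\pm1$. So $(w_i+tv_i)_{i\in I}$ extends to a basis of $\bZ^{n+1}$.

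For large such $t$, the cone $w+tv$ is therefore good, and $(w+tv)/t$ is close to $v$. The cone remains good with respect to the lattice spanned by its labels. The fundamental group of the contact manifold is the quotient of the lattice by the span of the labels \cite{Ler04}, so it is then trivial.
\end{proof}

\subsection{Raising the dimension}

\begin{proposition}\label{susp}
Let $L$ be colored and obstructed. For small $c>0$, the labeled cone
\[
L^c=(y,\;L_1-cy,\;\dots,\;L_d-cy)
\]
in $\bR^{n+1}\times\bR\ni(x,y)$ is colored and obstructed.
\end{proposition}

\begin{proof}
Give the label $y$ a new color and the index $0$. Every active set of the cone or of the polyhedron of $L^c$ consists, apart possibly from $y$, of the labels $L_i-cy$ indexed by an active set of $\mC$ or of $\Pi$. So $L^c$ is colored.

Let $b+\beta y$ be critical for $L^c$. We claim that $p_0\geq1/(n+2)$. The function
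\[
\nu(y)=\int_{\{x\,:\,L_i(x)\geq cy\ \forall i\}}e^{-b(x)}dx
\]
is log-concave by Pr\'ekopa's theorem on marginals \cite{Pre}. The law of $y$ on the cone is proportional to $\nu e^{-\beta y}dy$. Its law on the union of the facets $1,\dots,d$ is proportional to $-\nu'e^{-\beta y}dy$. Since $-\nu'/\nu$ is non-decreasing, the second law has mean at least $Ey$. As $y$ vanishes on the facet $0$, criticality gives $(1-p_0)Ey\leq\frac{n+1}{n+2}Ey$, which is the claim.

Now let $c\to0$. The limit $L^0$ is the product $\mC\times\bR_{\geq0}$, which is tame at every non-zero point with $y=0$. In Lemma \ref{compact}, the limit $p_0y+\sum p_iL_i$ of a sequence of critical points has $p_0>0$, so it can vanish only at such points. Hence it is a critical point for $L^0$. As in Corollary \ref{open}, it remains to see that $L^0$ is obstructed.

At a critical point $b+\beta y$ for $L^0$, the variables $x$ and $y$ are independent, and testing with $y$ gives $p_0=1/(n+2)$. For a test function $f=f(x)$, with $p_i$, $E_i$, $E$ now referring to $(L,b)$, it follows that
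\[
\mL_{b+\beta y}(f)=\frac1{n+1}\Big(\frac{n+1}{n+2}\sum_ip_iE_if+\frac{Ef}{n+2}\Big)-\frac{Ef}{n+2}=\frac n{n+2}\mL_b(f).
\]
So $b$ is critical for $L$, and a destabilizing test function for $b$ also destabilizes $b+\beta y$.
\end{proof}

\section{Non existence: An obstructed heptagon}\label{s4}

Let $Q=\{|x|+|y|\leq1\}\subset\bR^2$ and cut three of its corners:
\[
\Delta^\eps=Q\cap\{|x|\leq1-\eps,\ y\leq1-\eps\}.
\]
Give mass $6$ to each of the two upper long edges and mass $10$ to each of the two lower long edges. Give mass $13$ to each of the two short vertical edges and mass $4$ to the short horizontal edge. The total mass is $62$.

\begin{proposition}\label{hept}
For small $\eps>0$, the labeled cone over $\Delta^\eps$ is obstructed.
\end{proposition}

Write Reeb vectors as $b=1+sx+ty$. For a vertex $v$ put $Y_v=1/b(v)$. For an edge $e=[v,v']$ put $\pi_e=Y_vY_{v'}$ and $\kappa_e=Y_v+Y_{v'}$. By \eqref{WZ},
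\[
Z=\sum_em_e\pi_e,\qquad W=\sum_ea_e\pi_e,
\]
where $m_e$ is the mass of $e$ and $a_e$ is the area of the triangle with base $e$ and apex $0$. Denote by $\langle\cdot\rangle_Z$ and $\langle\cdot\rangle_W$ the averages over edges with weights $m_e\pi_e$ and $a_e\pi_e$. The derivative of $\log\pi_e$ along $s\del_s+t\del_t$ is $\kappa_e-2$. So every critical point satisfies
\begin{equation}\label{radial}
3\langle\kappa\rangle_Z=2\langle\kappa\rangle_W+2 .
\end{equation}

\begin{lemma}\label{noescape}
As $\eps\to0$, the critical points stay in a compact subset of $\{|s|<1,\ |t|<1\}$.
\end{lemma}

\begin{proof}
Otherwise a sequence of critical points converges to an affine function whose zero set in $Q$ is a corner or a side. Note that all $Y_v$ are bounded below by a positive constant.

Suppose it is a corner. Let $K$ be the sum of $Y_v$ over the one or two vertices tending to it. These $Y_v$ tend to infinity and the others are bounded, so $\kappa_e\leq K+O(1)$ for all $e$. Up to a relative error $o(1)$, $Z$ is carried by the short edge at this corner if there is one, and by the two edges through the corner if not. On these edges $\kappa_e\geq K$. Thus $\langle\kappa\rangle_Z\geq(1-o(1))K$, contradicting \eqref{radial}.

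Suppose it is a side. Let $[v_1,v_2]$ be the corresponding long edge, $Y_i=Y_{v_i}\to\infty$ and $K=Y_1+Y_2$. If $[v_i,v_i']$ is a short edge, then $b(v_i')-b(v_i)$ is at least a fixed positive multiple of $\eps$. Hence $Y_i'=Y_{v_i'}$ satisfies $Y_i'\leq Y_i$ and $Y_i'=O(1/\eps)$. The remaining $Y_v$ are bounded. So $\kappa_e=O(K)$ for all $e$, and $\pi_e=O(K)=o(Y_1Y_2)$ for all edges other than $[v_1,v_2]$ and the adjacent short ones. Short edges have $a_e=O(\eps)$, so they too contribute $O(K)$ to $W$. Therefore $\langle\kappa\rangle_W=(1+o(1))K$.

For a short edge $e=[v_1,v_1']$ we have
\[
\pi_e\big(\kappa_e-\tfrac7{10}K\big)\geq Y_1Y_1'\big(Y_1'-\tfrac7{10}Y_2\big)\geq-\tfrac{49}{400}Y_1Y_2^2,
\]
and symmetrically at $v_2$. Long edges have mass at least $6$ and short edges have mass at most $13$. Thus
\[
\sum_em_e\pi_e\big(\kappa_e-\tfrac7{10}K\big)\geq\Big(6\cdot\tfrac3{10}-13\cdot\tfrac{49}{400}-o(1)\Big)Y_1Y_2K>0 .
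\]
So $3\langle\kappa\rangle_Z>\frac{21}{10}K$, which again contradicts \eqref{radial}.
\end{proof}

As $\eps\to0$, the short edges become point masses. The functions $W$ and $Z$ converge, with their derivatives and locally uniformly on $\{|s|<1,\ |t|<1\}$, to
\[
W_0=\frac{2X}{1-t^2},\qquad Z_0=A_++A_-+26(2X^2-X)+B,
\]
where
\[
X=\frac1{1-s^2},\qquad A_+=\frac{12X}{1+t},\qquad A_-=\frac{20X}{1-t},\qquad B=\frac4{(1+t)^2}.
\]

\begin{lemma}\label{unique}
The only critical point of $Z_0^3/W_0^2$ is $s=t=0$.
\end{lemma}

\begin{proof}
The equation in $t$ is $3(1-t^2)\del_tZ_0=4tZ_0$, that is,
\begin{equation}\label{teq}
A_+-\frac{1+t}{1-t}A_-+2B=\frac{-2t}{1-t}\cdot\frac23Z_0 .
\end{equation}
If $s\neq0$, the equation in $s$ is $\frac23Z_0=A_++A_-+26(4X^2-X)$. Subtracting it from the formula for $Z_0$ gives $\frac13Z_0=B-52X^2$. So $B>52$ and $t<0$. Both $\frac{1+t}{1-t}$ and $\frac{-2t}{1-t}$ then lie in $(0,1)$, and \eqref{teq} gives $2B-A_-<2B-104X^2$. This is impossible, since $A_-<20X$ and $X\geq1$.

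So $s=0$, and a direct computation gives
\[
3(1-t^2)\del_tZ_0-4tZ_0=4t\Big(\frac{12}{1-t^2}+\frac{16}{(1-t)(1+t)^2}+\frac2{1+t}-26\Big).
\]
Since $(1-t)(1+t)^2\leq32/27$, the bracket exceeds $12+\frac{27}2+1-26>0$. Hence $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hept}]
By Lemmas \ref{noescape} and \ref{unique}, all critical points tend to $b=1$ as $\eps\to0$. Take $f=\max(-y,0)$. Its mean on $Q$ is $1/6$, and its mean for the limiting boundary measure is $10/62$. So at the critical points $\mL_b(f)$ tends to $\frac5{31}-\frac16<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
We first increase the number of facets when $n=2$. Let $L$ be obstructed, with all $\mC_i$ facets, and let $L_1,L_2$ be adjacent. Adding the label $\frac12(L_1+L_2)$ changes neither the cone nor the measures, and the new family is tame. A small perturbation of the new label cuts off the ray $\mC_1\cap\mC_2$, and the result is obstructed by Corollary \ref{open}. Starting from Proposition \ref{hept} and using Remark \ref{col2}, we get colored obstructed cones in $\bR^3$ with any number of facets at least $7$.

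Applying Proposition \ref{susp} $n-2$ times gives a colored obstructed cone in $\bR^{n+1}$ with $d$ facets, for any $d\geq n+5$. By Corollary \ref{open} and Lemma \ref{good}, multiples of obstructed good cones with simply connected contact manifold are dense in an open set of labeled cones. By Theorem \ref{don}, these manifolds have no toric cscS metric. Each equivalence class of them lies in finitely many $\mathrm{Gl}(n+1,\bR)$--orbits, of dimension $(n+1)^2<d(n+1)$. So there are infinitely many classes.
\end{proof}

\section{Existence: The case of pentagons}\label{s5}

In this section $n=2$. Let $P$ be a convex polygon of area $|P|$, and let $w$ be any point of the plane. The \emph{cone measure} $\sigma_w$ is uniform on each edge $e$ of $P$, with mass the signed area of the triangle with base $e$ and apex $w$. The sign is positive when $w$ is on the inner side of $e$. The divergence theorem gives $\int_{\del P}\varphi\,d\sigma_w=\int_P(\varphi+\frac12d\varphi(x-w))$. Hence, for $a>0$ affine and $f$ convex,
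\begin{equation}\label{cone}
\int_{\del P}a^{-2}d\sigma_w=a(w)\int_Pa^{-3},\qquad \int_{\del P}f\,d\sigma_w\geq\frac32\int_Pf-\frac12|P|f(w),
\end{equation}
with equality if $f$ is affine. This use of the divergence theorem is familiar from Zhou--Zhu \cite{ZZ}, and the reduction below to functions with a single crease follows Donaldson \cite{Don02}.

\subsection{Balanced pieces}
Let $P$ have consecutive vertices $p=v_0,v_1,\dots,v_k=q$. Let $g$ be an affine function vanishing on the \emph{base} $[p,q]$ and positive on the rest of $P$. Let $\sigma$ be uniform, with positive mass, on each edge $e_j=[v_{j-1},v_j]$, $1\leq j\leq k$, and zero on the base. We call $(P,\sigma)$ a \emph{balanced $k$--piece} if $\int h\,d\sigma=\int_Ph$ for all affine $h$. We say that $P$ \emph{diverges} if its angles at $p$ and $q$ add up to more than $\pi$. On the interval where $1+tg>0$ on $P$, put
\[
G_P(t)=\int(1+tg)^{-2}d\sigma-\frac23\int_P(1+tg)^{-3}.
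\]

\begin{lemma}\label{piece}
Let $(P,\sigma)$ be a balanced $k$--piece.
\begin{enumerate}
\item We have $k\geq3$, and if $k=3$ then $P$ diverges.
\item If $k=3$, or if $k=4$ and $P$ does not diverge, then $G_P(t)=\frac13|P|-t^2M(t)$ with $M$ continuous and positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=(0,0)$, $q=(1,0)$, and let $g$ be the second coordinate. Write $h_j=g(v_j)$ and let $c_j$ be the midpoint of $e_j$.

(1) If $k=2$, the $\sigma$--mean of $g$ is $h_1/2$ while its mean on $P$ is $h_1/3$. So $k\geq3$. In this case let $\ell$ be an affine function vanishing at $c_1$ and $c_k$ and negative on the base. By convexity it is positive at the other midpoints.

For $k=3$, parametrize $P$ by $(1-r)((1-s)p+sv_1)+r((1-s)q+sv_2)$ with $r,s\in[0,1]$. Then $\ell=(2s-1)((1-r)\ell(v_1)+r\ell(v_2))$. The Jacobian is affine in $(r,s)$, with $s$--derivative $\delta=\det(v_2-q,v_1-p)$. Hence $\int_P\ell=\frac16\delta\,\ell(c_2)$. Balance gives $\delta=6\sigma(e_2)>0$, which means that $P$ diverges.

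(2) For $w=(z,0)$, let $\tau_j=\tau_j(z)$ be the mass of $\sigma-\frac23\sigma_w$ on $e_j$. This signed measure vanishes on the base. Put $b_j=1+th_j$. By \eqref{cone} and balance, for every $z$ and every affine $h$,
\begin{equation}\label{tau}
G_P(t)=\sum_j\frac{\tau_j}{b_{j-1}b_j},\qquad \sum_j\tau_jh(c_j)=\frac13|P|\,h(w).
\end{equation}
In particular $G_P(0)=\frac13|P|$ and $G_P'(0)=0$. If $k=3$, then $b_1b_2G_P$ has degree at most $1$ in $t$, which forces $M=\frac13|P|h_1h_2/(b_1b_2)$.

Let $k=4$. Then
\[
R=b_1b_2b_3G_P=\tau_1b_2b_3+\tau_2b_3+\tau_3b_1+\tau_4b_1b_2
\]
has degree at most $2$. So $b_1b_2b_3M$ is affine in $t$, with slope $\frac13|P|h_1h_2h_3>0$. It therefore suffices to show that $R(t_0)\leq0$ at the left endpoint $t_0=-1/\max h_j$ of the interval.

After a reflection and a shear, we may assume that $h_1\geq h_3$ and $v_3=(1,h_3)$. Since $P$ does not diverge, $v_1=(x_1,h_1)$ with $0\leq x_1<1$. By convexity $h_2>h_3$. If $g$ decreases along $e_j$, then $\tau_j(z)$ is an increasing affine function, and it is positive when $w$ is not strictly on the inner side of $e_j$. The line of $e_3$ meets the axis at a point $(z_3,0)$ with $z_3>1$, so
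\begin{equation}\label{pos}
\tau_3(z)>0\quad\text{and}\quad\tau_4(z)>0\qquad\text{for }z\geq z_3 .
\end{equation}

We claim that $\ell(z,0)<0$ for $z\leq z_3$. This is clear if $h_1=h_3$. Otherwise
\[
z_3<1+\frac{(1-x_1)h_3}{h_1-h_3}\leq1+\frac{(1-x_1/2)h_3}{h_1-h_3}.
\]
The middle term is where the line $v_1v_3$ meets the axis, and the last is where the line $c_1c_4$ does. This proves the claim. Taking $h=\ell$ in \eqref{tau}, we obtain
\begin{equation}\label{neg}
\tau_2(z)\ell(c_2)+\tau_3(z)\ell(c_3)<0\qquad\text{for }z\leq z_3 .
\end{equation}

If $h_2\geq h_1$, choose $z<z_3$ with $\tau_3=0$. Then $\tau_2<0$ by \eqref{neg}. At $t_0$ we have $b_2=0$, so $R(t_0)=\tau_2b_3\leq0$.

If $h_1>h_2$, then $\tau_2$ is increasing, and $\tau_2(z_3)<0$ by \eqref{pos} and \eqref{neg}. Choose $z>z_3$ with $\tau_2=0$. Then \eqref{pos}, and \eqref{tau} with $h=g$, give $\tau_1<0$. At $t_0$ we have $b_1=0$, so $R(t_0)=\tau_1b_2b_3\leq0$.
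\end{proof}

\subsection{Stability of the minimizer}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $b$ minimize $F$ and put $\Delta=\Delta_b$. Rescale $\sigma$ to have total mass $|\Delta|$. Then $D(f)=\int_{\del\Delta}f\,d\sigma-\int_\Delta f$ equals $|\Delta|\mL_b(f)$ and vanishes on affine functions. Minimality means that
\begin{equation}\label{min}
\int_{\del\Delta}a^{-2}d\sigma\geq|\Delta|^{1/3}\Big(\int_\Delta a^{-3}\Big)^{2/3}\qquad\text{for all affine }a>0 .
\end{equation}
Let $\sigma^0$ be the cone measure at the barycenter of $\Delta$, and let $D^0$ be the corresponding functional. By \eqref{cone} and Jensen's inequality, $\sigma^0$ satisfies \eqref{min}, and $D^0$ is zero on affine functions and positive on all other convex functions. Write $g_+=\max(g,0)$ and put
\[
\theta=\inf\big\{D(g_+)/D^0(g_+)\ :\ g\text{ affine and changing sign on }\Delta\big\}.
\]
The quotient is the same for $g$ and $-g$. We show that $\theta>0$.

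Suppose that $\theta\leq0$. If $|dg|=1$ and $\max_\Delta g=\eta$, integration along lines parallel to the gradient gives $\int_\Delta g_+\leq\eta\int_{\del\Delta}g_+ds$. So the quotient is bounded below by a positive constant for small $\eta$, and the infimum is attained at some $g$.

The measure $\sigma'=(\sigma-\theta\sigma^0)/(1-\theta)$ is a convex combination of $\sigma$ and $\sigma^0$, so it satisfies \eqref{min}. Its functional $D'=(D-\theta D^0)/(1-\theta)$ is non-negative on all functions $(g+\eps h)_+$ with $h$ affine, and zero on $g_+$. Differentiating at $\eps=0$ shows that $P_+=\Delta\cap\{g\geq0\}$, with the restriction of $\sigma'$, is a balanced piece. The same holds for $P_-=\Delta\cap\{g\leq0\}$.

Let $P_\pm$ be a $k_\pm$--piece. Then $k_++k_-\leq d+2\leq7$. Since $\Delta$ is convex, the two pieces do not both diverge. By Lemma \ref{piece}(1), one of them is a $3$--piece and the other is a non-diverging $4$--piece. Put $V(t)=\int_\Delta(1+tg)^{-3}$. Lemma \ref{piece}(2) and \eqref{min} give
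\[
|\Delta|^{1/3}V(t)^{2/3}\leq\int_{\del\Delta}(1+tg)^{-2}d\sigma'=\frac23V(t)+\frac13|\Delta|-t^2M(t),
\]
with $M$ continuous and positive. The function $V$ is convex, tends to infinity at both ends of its interval of definition, and $V(0)=|\Delta|$. If $V'(0)\neq0$, there is $t\neq0$ with $V(t)=|\Delta|$, and the inequality fails at this $t$. If $V'(0)=0$, the left hand side is $\frac23V(t)+\frac13|\Delta|+O(t^4)$, and the inequality fails for small $t\neq0$. Hence $\theta>0$.

Fix $0<\theta'<\min(\theta,1)$. The functional $D-\theta'D^0$ is a boundary integral minus $(1-\theta')\int_\Delta f$, and it is non-negative on every $g_+$. Let $f$ be convex and piecewise affine, and let $\tilde f\geq f$ be the largest convex function with the same boundary values. Replacing $f$ by $\tilde f$ can only decrease $D-\theta'D^0$. The function $\tilde f$ is piecewise affine and its creases are non-crossing chords of $\Delta$, so it is the sum of an affine function and finitely many functions $g_+$. Thus $D(f)\geq\theta'D^0(f)$. By approximation this holds for every convex $f$, and Theorem \ref{don}(2) applies.
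\end{proof}

\begin{rem}\label{quad}
For $d\leq4$ we have $k_++k_-\leq6$, and the contradiction is reached without \eqref{min}. So every critical point then carries a toric cscS metric, as was shown by an explicit construction in \cite{TGQ}.
\end{rem}

\section{The number of rays in dimension $5$}\label{s6}

\subsection{Finiteness}
Let $v_1,\dots,v_d$ generate the extreme rays of $\mC\subset\bR^3$, in cyclic order, and put $b_i=b(v_i)$. Any three of the $v_i$ are independent. For any triangulation of the $d$--gon by diagonals,
\begin{equation}\label{rat}
Z=\sum_i\frac{m_i}{b_ib_{i+1}},\qquad W=\sum_{\text{triangles }ijk}\frac{a_{ijk}}{b_ib_jb_k},
\end{equation}
with positive coefficients. We regard $G=Z-W$ as a holomorphic function on $\{b\in\bC^3:\ \prod b_i\neq0\}$. By Euler's identity, $2Z=3W$ and $G=W/2$ at its critical points. Conversely, a complex critical point of $F=Z^3/W^2$ with $ZW\neq0$ has a unique multiple with $2Z=3W$, and this multiple is critical for $G$.

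\begin{proposition}\label{finite}
The function $G$ has finitely many critical points with $G\neq0$.
\end{proposition}

\begin{proof}
The function $G$ is constant on each irreducible component of its critical set, and a component of positive dimension is unbounded in $\bC^3$. So if the statement fails, there is a sequence of critical points $b$ with $R=|b|\to\infty$ along which $G$, $W$ and $Z$ are non-zero constants. We may assume that $b/R$ converges. The set $J$ of indices $i$ such that the limit vanishes on $v_i$ has at most two elements, and $|b_k|$ is comparable to $R$ for $k\notin J$.

Suppose first that $J$ consists of two consecutive indices, say $1$ and $2$. Then $Z=(m_1+o(1))/(b_1b_2)+o(1)$, so $1/(b_1b_2)$ is bounded. Every term of $W$ in \eqref{rat} is then $O(1/R)$, a contradiction.

In the remaining cases, choose a triangulation containing the triangle $(i-1,i,i+1)$ for each $i\in J$. Let $W_i=a_i/(b_{i-1}b_ib_{i+1})$ be its term in $W$, and put
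\[
G_i=(\ell_i-1)W_i,\qquad \ell_i=(m_{i-1}b_{i+1}+m_ib_{i-1})/a_i .
\]
The differences $W-\sum_JW_i$ and $G-\sum_JG_i$ involve only the $b_k$ with $k\notin J$, so they tend to $0$ together with their derivatives. In particular $|W_j|\leq|W_i|+O(1)$ for $i,j\in J$. Moreover
\begin{equation}\label{est1}
|G_i|\leq CR|W_i|\leq\frac{C'}{R|b_i|}.
\end{equation}

Fix $i\in J$. Let $\del$ be a constant vector field with $\del b_i=1$, and with $\del b_j=0$ if $J$ has another element $j$. For $j\in J$ we have
\[
\del G_j=W_j\,\del\ell_j+G_j\big(-\delta_{ij}/b_i+O(1/R)\big).
\]
Hence $0=\del G=-G_i/b_i+O(1+|W_i|)$. Since $b_iW_i=O(R^{-2})$, this gives
\begin{equation}\label{est2}
|G_i|\leq C(|b_i|+R^{-2}).
\end{equation}
Using \eqref{est1} if $|b_i|\geq R^{-1/2}$ and \eqref{est2} otherwise, we find $G_i=O(R^{-1/2})$. So $G\to0$, a contradiction.
\end{proof}

\subsection{The case of quadrilaterals}

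\begin{proposition}\label{three}
If $d=4$, then $F$ has at most $3$ critical rays in $\mC^*_+$.
\end{proposition}

\begin{proof}
Scale the generators so that $v_1+v_3=v_2+v_4$, and normalize $b_1+b_3=b_2+b_4=1$. Then $W$ is a constant multiple of $1/(b_1b_2b_3b_4)$. In the coordinates $x=b_1/b_3$ and $y=b_2/b_4$, which range over $(0,\infty)$,
\[
F=\frac{(\alpha xy+\beta x+\gamma y+\delta)^3}{x(1+x)\,y(1+y)},\qquad \alpha,\beta,\gamma,\delta>0 .
\]
The critical point equations are $\phi(x)=\mu(y)$ and $\phi(y)=\nu(x)$, where
\[
\phi(x)=\frac{x(x+2)}{2x+1},\qquad \mu(y)=\frac{\gamma y+\delta}{\alpha y+\beta},\qquad \nu(x)=\frac{\beta x+\delta}{\alpha x+\gamma}.
\]
The map $\phi$ is an increasing diffeomorphism of $(0,\infty)$. So critical points correspond to fixed points of $\Theta=\phi^{-1}\circ\mu\circ\phi^{-1}\circ\nu$.

If $\alpha\delta=\beta\gamma$, then $\Theta$ is constant. Otherwise $\mu$ and $\nu$ are M\"obius maps with the same determinant, so $\Theta'>0$. We now use a standard argument of one-dimensional dynamics \cite{Sin}. The Schwarzian derivative of $\phi$ is $\frac92(x^2+x+1)^{-2}>0$. Hence $\phi^{-1}$, and therefore $\Theta$, has negative Schwarzian derivative. Equivalently, $(\Theta')^{-1/2}$ is strictly convex. Thus $\Theta'=1$ at no more than two points, and by Rolle's theorem $\Theta$ has at most three fixed points.
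\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Write $Z=P/H$ and $W=A/H$, where $H=\prod b_i$. The polynomials $P$ and $A$ have degrees $d-2$ and $d-3$, and $F=P^3/(A^2H)$. On an affine plane meeting every ray of $\mC^*_+$, the critical points solve the system $PAH\,d\log F=0$, which consists of two polynomial equations of degree at most $3d-6$. By Proposition \ref{finite} they are isolated complex solutions. B\'ezout's theorem bounds their number by $9(d-2)^2$.

For $d=4$ the bound is Proposition \ref{three}. It is attained by Legendre's toric contact structures on the Wang--Ziller manifolds $M^{1,1}_{p,q}$ with $p>5q$, which have three critical rays \cite[\S4]{Leg}. All three are cscS by Remark \ref{quad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
The transversal Futaki invariant vanishes on every cscS ray, and the Sasaki cone has dimension at most $3$. In dimension $1$ it is a single ray. In dimension $2$, the invariant vanishes on only finitely many rays by \cite[Corollary 1.7]{BHL}. In dimension $3$ the manifold is toric of Reeb type, and Theorem \ref{thC} applies.
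\end{proof}

\end{document}
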